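\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\rep}{rep}

\title{\textbf{Highest Branches and Road Coloring in Near-Linear Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the complexity of finding a synchronizing coloring of a strongly connected aperiodic digraph with $n$ vertices and constant out-degree $k$. Such a coloring exists by Trahtman's Road Coloring Theorem, and the fastest algorithm known so far, due to B\'eal and Perrin, is quadratic in $n$. We give a deterministic algorithm that runs in time $\mathcal{O}(kn + n \log n)$. This is optimal for $k \ge \log n$ and within a logarithmic factor of optimal for every $k$. More generally, the same time suffices to color any digraph of constant out-degree with the least possible rank. The proof measures the margin by which the highest branch of one letter exceeds its competitors, as Berlinkov did for random mappings. A variant of this margin yields a potential that never increases, and it follows that fewer than $8n$ elementary recolorings are needed in total.
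\end{abstract}

\section{Introduction}

A \emph{coloring} of a digraph with constant out-degree $k$ labels its edges with $k$ letters so that the edges leaving any one vertex get distinct letters; loops and parallel edges are allowed. Every word then acts on the vertices, and the coloring is \emph{synchronizing} if some word sends all vertices to the same vertex.

Adler, Goodwyn and Weiss \cite{agw1977} conjectured that a strongly connected digraph of constant out-degree has a synchronizing coloring whenever it is aperiodic, that is, whenever its cycle lengths have greatest common divisor $1$. After a series of partial results, including \cite{ps1992,ckk2002,kari2003}, this was proved by Trahtman \cite{trahtman2009}. The proof is constructive: it recolors edges until a so-called stable pair of vertices appears, identifies this pair, and continues with the smaller graph. Trahtman's implementation \cite{trahtman2012} takes time $\mathcal{O}(kn^3)$ on a graph with $n$ vertices. B\'eal and Perrin \cite{beal2014} showed how to produce each stable pair in linear time, which gives an algorithm quadratic in $n$. They also extended the theorem to periodic graphs, as did Budzban and Feinsilver \cite{budzban2011}.

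To our knowledge, the quadratic bound has not been improved since it was announced in 2008. Both algorithms may examine the whole graph for each stable pair, although a stable pair may remove only one vertex. We show here that the work done for one pair can be kept for the following ones.

\paragraph{Results.} The \emph{rank} of a coloring is the smallest size of the image of a word, so that synchronizing colorings are those of rank $1$. Our main result (Theorem~\ref{th_time}) is a deterministic algorithm that, given a strongly connected digraph with $n$ vertices, out-degree $k$ and period $d$, finds a coloring of the least possible rank $d$ in time $\mathcal{O}(kn + n \log n)$. Writing the output already takes time $\Omega(kn)$, so this determines the complexity of road coloring for $k \ge \log n$, and up to a logarithmic factor in general. The algorithm rests on a combinatorial bound (Theorem~\ref{th_flips}): from any initial coloring, fewer than $8n$ exchanges of two colors, each at one vertex of the current quotient graph, suffice for the whole construction. The time bound extends to digraphs that are not strongly connected (Corollary~\ref{cor:general}) and to the construction of self-synchronizing prefix codes with given codeword lengths (Corollary~\ref{cor:codes}).

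\paragraph{Method.} Fix one letter and call it red. Its functional graph consists of cycles with branches attached. Trahtman's argument only asks whether the highest tree of this graph is unique. In his study of random mappings, Berlinkov \cite{berlinkov_trees} turned this property into a quantity. He considered the branches rooted at a given distance from the cycles, and estimated the \emph{gap} between the two highest ones and the \emph{crown}, the part of the highest branch that rises above all others. We take over this point of view, though not his singularity analysis, and use the height of the crown as a resource in a worst-case amortization.

The obstacle to a fast algorithm is that a recoloring which makes the highest branch unique may destroy many cyclic vertices, and these may have to be rebuilt one at a time. We show that such a loss is always stored in the crown and later recovered from it. For this the gap has to be replaced by a slightly smaller quantity, the \emph{lead}. Whenever our algorithm loses $j$ cyclic vertices, it creates a lead of at least $j$ (Lemma~\ref{lem:raise}). Whenever an identification of vertices uses up $j$ units of the lead, the number of non-cyclic vertices drops by at least $j$ (Lemma~\ref{lem:quotient}). Hence the number of non-cyclic vertices minus the lead never increases. Each of the resulting $\mathcal{O}(n)$ steps is carried out with a dynamic representation of the red mapping (Lemma~\ref{lem:dynamic}).

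\paragraph{Motivation.} A decoder whose automaton is synchronizing can recover from errors, and road coloring gives it this property without changing its graph; see \cite{beal2014} for applications in coding. Trying colorings until one works does not lead to a subquadratic algorithm with present methods. The best known test for synchronizability takes time $\mathcal{O}(kn^2)$ \cite{eppstein1990}, and improving it is an open problem \cite{szykula2026}. For uniformly random automata, Berlinkov \cite{berlinkov2016} obtained a test with linear expected time from the uniqueness of the highest branch. Our algorithm makes no assumption on the input and never runs a test. The coloring it returns is synchronizing by construction.

\paragraph{Earlier work used.} The reduction to quotients by stable pairs is due to Culik, Karhum\"aki and Kari \cite{ckk2002}. The stable pair given by a highest tree, and the choice of the three places at which we recolor, come from Trahtman's proof \cite{trahtman2009}. Congruences are computed by the method of Hopcroft and Karp \cite{hopcroft1971}. The data structure combines Euler tour trees \cite{henzinger1999} with stored extrema of partial sums, as in \cite{navarro2014}. The new ingredients are the lead, the monotone potential built from it, and the resulting bounds.

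\paragraph{Organization.} Section~\ref{sec:prelim} recalls the facts about stable pairs that we need. Section~\ref{sec:lead} introduces the lead, describes the algorithm and proves Theorem~\ref{th_flips}. Section~\ref{sec:time} contains the implementation (Theorem~\ref{th_time}) and the two corollaries. Section~\ref{sec:example} follows the algorithm on a small graph. Lemma~\ref{lem:dynamic} is proved in Appendix~\ref{app:dynamic}.

\section{Combinatorial Preliminaries}
\label{sec:prelim}

We regard a colored digraph as an automaton $\mathcal{A}$ with vertex set $Q$, and write $qw$ for the vertex reached from $q$ by the word $w$. The \emph{period} of a strongly connected digraph is the greatest common divisor $d$ of its cycle lengths. Its vertices fall into $d$ classes that every letter permutes cyclically, so every coloring has rank at least $d$. A vertex is a \emph{bunch} if all edges leaving it have the same head.

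A pair $(p,q)$ of vertices is \emph{stable} if for every word $u$ there is a word $v$ with $puv = quv$. For example, two bunches with the same head form a stable pair. A \emph{congruence} is an equivalence relation $\theta$ on $Q$ that is preserved by all letters. It defines a quotient automaton $\mathcal{A}/\theta$, which is strongly connected if $\mathcal{A}$ is. A congruence is \emph{stable} if all its pairs are stable. Stability is itself a congruence: it is preserved by the letters by definition, and it is transitive because two pairs can be merged one after the other.

One letter $a$ is called \emph{red}, and the mapping $q \mapsto qa$ is the \emph{red mapping}. If a vertex $u$ has an edge of color $c \ne a$ to $v$, then \emph{flipping $u$ to $v$} means exchanging the colors $a$ and $c$ at $u$. A flip in $\mathcal{A}/\theta$ is carried out in $\mathcal{A}$ by exchanging the same two colors at every vertex of the class, and $\theta$ remains a congruence.

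The next two theorems are known. We include their short proofs in the form in which they are used.

\begin{theorem}[Stable Quotients, Culik, Karhum\"aki and Kari 2002]\label{thm:ckk}
Let $\theta$ be a stable congruence of $\mathcal{A}$.
\begin{enumerate}
\item $\theta$ remains stable after a flip in $\mathcal{A}/\theta$.
\item If $(X,Y)$ is a stable pair of $\mathcal{A}/\theta$, then the least congruence of $\mathcal{A}$ containing $\theta$ and $X \times Y$ is stable.
\item $\mathcal{A}$ and $\mathcal{A}/\theta$ have the same rank.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A pair is stable if and only if every pair reachable from it can reach a pair of equal vertices. The flip does not change the set of successor pairs of any $\theta$-equivalent pair, and these successors are again $\theta$-equivalent.

(2) Let $x \in X$ and $y \in Y$. For every word $u$ there is a word $v$ such that $xuv$ and $yuv$ are $\theta$-equivalent, and a further word merges them. So $(x,y)$ is stable in $\mathcal{A}$, and the stability congruence contains both $\theta$ and $X \times Y$.

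(3) A word that maps $Q$ into $\rho$ classes can be extended, by merging equivalent vertices one pair at a time, to a word with at most $\rho$ images. The opposite inequality is clear.
\end{proof}

We call the passage from $\theta$ to the congruence in part (2) the \emph{contraction} of the pair $(X,Y)$.

Let $f$ be a mapping of a finite set to itself. We write $Z(f)$ for the set of its cyclic vertices and $\nu(f)$ for the number of its non-cyclic vertices. The \emph{depth} of a vertex is the number of steps it needs to reach $Z(f)$. The \emph{orbit} of $p$ is $O_f(p) := \{f^i(p) : i \ge 0\}$. A \emph{branch} consists of a vertex $b$ of depth $1$, its \emph{root}, and all vertices whose orbit contains $b$; these are the $1$-branches of \cite{berlinkov_trees}. A branch is \emph{highest} if it contains a vertex of maximal depth. The \emph{twin} of a root $b$ is the cyclic vertex $b^*$ with $f(b^*) = f(b)$. If $m \ge 1$ is a multiple of the length of the cycle through $f(b)$, then
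\begin{equation}\label{eq:twin}
b^* = f^m(b).
\end{equation}

\begin{theorem}[Unique Highest Branch, Trahtman 2009]\label{thm:trahtman}
If the red mapping of a strongly connected automaton has exactly one highest branch, with root $b$, then the pair $(b, b^*)$ is stable.
\end{theorem}

\begin{proof}
Let $\rho$ be the rank, $w$ a word with $|Qw| = \rho$, and $p$ a vertex of maximal depth $L \ge 1$. By strong connectivity, some image $C = Qww'$ contains $p$. It has $\rho$ elements, and every word is injective on it. The word $a^{L-1}$ sends all vertices of depth $L$ to $b$, so $p$ is the only such vertex in $C$. Hence $Ca^{L-1} = D \cup \{b\}$, where $D$ consists of $\rho - 1$ cyclic vertices. If $m \ge 1$ is a common multiple of the red cycle lengths, then $Ca^{L-1+m} = D \cup \{b^*\}$ by \eqref{eq:twin}.

For any word $u$, both $(D \cup \{b\})uw$ and $(D \cup \{b^*\})uw$ are $\rho$-element subsets of $Qw$, and so they equal $Qw$. Therefore $buw$ and $b^*uw$ are both the single element of $Qw$ outside $Duw$.
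\end{proof}

\section{The Lead of the Highest Branch}
\label{sec:lead}

\begin{theorem}\label{th_flips}
Let $G$ be a strongly connected digraph with $n$ vertices, constant out-degree and period $d$. Started from any coloring of $G$, the algorithm of Section~\ref{sec:algorithm} stops after fewer than $n$ contractions and fewer than $8n$ flips, with a coloring of rank $d$.
\end{theorem}

\subsection{The lead and its behaviour under contraction}

The gap of \cite{berlinkov_trees} compares the highest branch with the other branches. We compare a single path with everything else, including the side shoots of its own branch.

\begin{definition}\label{def:lead}
For a vertex $p$, let $s_f(p)$ be the least $s$ such that every vertex reaches $Z(f) \cup O_f(p)$ in at most $s$ steps. The \emph{lead} of $f$ and the \emph{potential} of $f$ are
\[
\lambda(f) := \max_p \bigl( \dep(p) - s_f(p) \bigr), \qquad \Psi(f) := \nu(f) - \lambda(f).
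\]
\end{definition}

\begin{lemma}\label{lem:lead}
We have $0 \le \lambda(f) \le \nu(f)$. Moreover, $\lambda(f) \ge 1$ if and only if $f$ has exactly one highest branch.
\end{lemma}

\begin{proof}
Let $L$ be the maximal depth. Then $s_f(p) \le L$ and $\dep(p) \le \nu(f)$ for all $p$, which gives both inequalities.

Suppose that $\dep(p) > s_f(p)$. Then $p$ lies in a branch. A vertex outside this branch first meets $Z(f) \cup O_f(p)$ at a cyclic vertex, so its depth is at most $s_f(p) < \dep(p)$. Hence no other branch is highest.

Conversely, let $p$ be a vertex of depth $L$ in the only highest branch. The vertices of this branch reach its root in at most $L-1$ steps, and all other vertices have depth at most $L-1$. So $s_f(p) \le L-1$.
\end{proof}

\begin{lemma}[Contraction]\label{lem:quotient}
Let $\bar f$ be the quotient of $f$ by an equivalence relation that $f$ preserves. Then $\Psi(\bar f) \le \Psi(f)$.
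\end{lemma}

\begin{proof}
Choose $p$ with $\dep(p) - s_f(p) = \lambda(f)$, and let $\bar p$ be its class. The class of a cyclic vertex is cyclic. Hence $j := \dep(p) - \dep(\bar p) \ge 0$. Also, every class reaches $Z(\bar f) \cup O_{\bar f}(\bar p)$ in at most $s_f(p)$ steps, so
\[
\lambda(\bar f) \ge \dep(\bar p) - s_f(p) = \lambda(f) - j .
\]
The $j$ vertices $f^i(p)$ with $\dep(\bar p) \le i < \dep(p)$ are non-cyclic, but they lie in cyclic classes. Every non-cyclic class consists of non-cyclic vertices other than these. Therefore $\nu(\bar f) \le \nu(f) - j$, and the claim follows by subtraction.
\end{proof}

\begin{remark}
The lemma fails if the lead is replaced by the height of the crown. Let $f$ have one fixed point and a single branch, whose root carries two paths of $h \ge 1$ vertices each. The crown is the whole branch and has $h+1$ levels. Identifying the root with the fixed point lowers $\nu$ by only $1$, but it leaves two branches of equal height, so the crown disappears. The lead of $f$ is $1$.
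\end{remark}

\subsection{Flips that pay for themselves}

Throughout this subsection, $f$ is the red mapping of a strongly connected automaton. We say that a mapping $f'$ on the same set \emph{improves on} $f$ if
\begin{equation}\label{eq:improve}
\nu(f') < \nu(f) \qquad \text{or} \qquad \lambda(f') \ge \max\bigl(1,\ \nu(f') - \nu(f)\bigr).
\end{equation}
This condition depends on $f$ only through $\nu(f)$.

Suppose that $\nu(f) \ge 1$. Let $p$ be a vertex of maximal depth $L$, let $b$ be the root of its branch, and put $r := f(b) = f^L(p)$. By strong connectivity there is an edge $u \to p$. It is not red, since a red preimage of $p$ would have depth $L+1$. We call this edge \emph{balanced} if $u$ is cyclic and the least $j \ge 1$ with $f^j(u) = r$ exists and equals $L+1$.

\begin{lemma}[Flip to a deepest vertex]\label{lem:raise}
Let $f'$ be the red mapping after flipping $u$ to $p$, and let $q := f(u)$.
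\begin{enumerate}
\item If the edge $u \to p$ is not balanced, then $f'$ improves on $f$.
\item If it is balanced, then $\nu(f') = \nu(f)$. If moreover $\lambda(f') = 0$, then with respect to $f'$ the vertex $q$ has maximal depth $L$, the root of its branch is the former twin $b^*$, and the edge $u \to q$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z := Z(f)$ and $Z' := Z(f')$. The two mappings agree outside $u$. Hence they have the same cycles avoiding $u$, and
\begin{equation}\label{eq:reach}
\text{every vertex reaches } Z \cup \{u\} \text{ in at most $L$ steps of } f'.
\end{equation}

\emph{Case 1: $u$ is non-cyclic and $u \in O_f(p)$.} The path from $p$ to $u$ closes into a new cycle, and all old cycles survive. So $\nu(f') < \nu(f)$.

\emph{Case 2: $u$ is non-cyclic and $u \notin O_f(p)$.} Then $Z' = Z$, and $u$ has depth $L+1$ under $f'$. By \eqref{eq:reach}, $s_{f'}(u) \le L$. So $\nu(f') = \nu(f)$ and $\lambda(f') \ge 1$.

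\emph{Case 3: $u$ lies on a cycle $C$ that does not contain $r$.} Then $Z' = Z \setminus C$, so $\nu(f') - \nu(f) = |C|$. Under $f'$, the orbit of $q$ runs through all of $C$ and then follows the orbit of $p$, so $q$ has depth $|C| + L$. Since $Z \subseteq Z' \cup O_{f'}(q)$, \eqref{eq:reach} gives $s_{f'}(q) \le L$. Hence $\lambda(f') \ge |C| \ge 1$.

\emph{Case 4: $u$ lies on the cycle through $r$.} Let $A \ge 0$ be least with $f^{A+1}(u) = r$, and call the $A$ vertices $f(u), \dots, f^A(u)$ the \emph{arc}. The flip removes the arc from the cycle and inserts the $L$ vertices $p, f(p), \dots, b$ in its place. Thus
\[
\nu(f') - \nu(f) = A - L,
\]
and $f'$ improves on $f$ if $A < L$.

Let $A \ge L$. Under $f'$ the arc is a non-cyclic path from $q$ to $b^*$, and $q$ has depth $A$. Again $Z \subseteq Z' \cup O_{f'}(q)$, so $s_{f'}(q) \le L$ and $\lambda(f') \ge A - L$. Hence $f'$ improves on $f$ if $A > L$. This proves part (1), because the edge is balanced exactly when we are in Case~4 with $A = L$.

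Finally let $A = L$, so that $\nu(f') = \nu(f)$. By \eqref{eq:reach}, a vertex of depth greater than $L$ under $f'$ must reach the arc, and so it belongs to the branch with root $b^*$. If there is such a vertex, then $\lambda(f') \ge 1$ by Lemma~\ref{lem:lead}. Otherwise the depth $L$ of $q$ is maximal. The new cycle leads from $u$ through the $L$ vertices $p, \dots, b$ to $r$, so the edge $u \to q$ is balanced.
\end{proof}

The following procedure is applied when $\lambda(f) = 0$, unless $f$ is a permutation and all vertices are bunches. A flip in it \emph{succeeds} if afterwards the lead is positive or there are fewer than $\nu(f)$ non-cyclic vertices.

\paragraph{The repair procedure.}
\begin{enumerate}
\item[(R0)] If $\nu(f) = 0$, flip a vertex $x$ that is not a bunch to a vertex other than $f(x)$, and stop.
\item[(R1)] Choose $p$, $b$, $r$, $u$ as above, and put $q := f(u)$. Flip $u$ to $p$. Stop if this succeeds.
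\item[(R2)] Let $b^*$ be the twin of $b$ under $f$. If $b$ and $b^*$ are both bunches, return the pair $(b,b^*)$ and stop. Otherwise, if $b^*$ is a bunch, flip $u$ back to $q$; if it is not, replace $(p,b)$ by $(q,b^*)$.
\item[(R3)] Flip $b$ to a vertex $v \ne r$. Stop if this succeeds.
\item[(R4)] Flip $u$ to $p$.
\end{enumerate}

\begin{proposition}\label{prop:repair}
The repair procedure is well defined and makes at most four flips. If $f'$ is the resulting red mapping, then either $f'$ improves on $f$, or $\nu(f') = \nu(f)$ and the procedure returns a stable pair of distinct vertices.
\end{proposition}

\begin{proof}
In (R0), $f$ is a permutation, so $f(x)$ is the only vertex without a preimage under $f'$. Every non-cyclic vertex lies on the orbit of a vertex without a preimage. Hence the non-cyclic vertices of $f'$ form a single non-empty path starting at $f(x)$, and $\lambda(f') = \nu(f') \ge 1$.

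Consider (R1). If the edge $u \to p$ is not balanced, the flip succeeds and gives an improvement by Lemma~\ref{lem:raise}(1). If it is balanced, $\nu$ does not change, so a success is again an improvement. Thus (R2) is reached only in the situation described in Lemma~\ref{lem:raise}(2), with lead $0$.

A pair returned in (R2) consists of two distinct bunches with head $r$, and is stable. Otherwise, whichever alternative is taken, the following holds after (R2): there are $\nu(f)$ non-cyclic vertices, $p$ has maximal depth $L$, the edge $u \to p$ is balanced, and the root $b$ of the branch of $p$ has red successor $r$ and is not a bunch. In particular (R3) is possible.

Let $B$ be the branch of $p$ before (R3). There are three possibilities.
\begin{itemize}
\item If $v \in B$, the flip closes a new cycle and keeps the old ones, so $\nu$ decreases.
\item If $v$ is non-cyclic and $v \notin B$, the cycles do not change, and the depth of $p$ becomes greater than $L$. All vertices of $B$ still lie in one branch, and all other vertices keep their depths, which are at most $L$. So the lead is positive by Lemma~\ref{lem:lead}.
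\item If $v$ is cyclic, all cycles and all depths are unchanged, but the orbit of $p$ now enters the cycles at $v$.
\end{itemize}
In each case a success is an improvement, and only the last case can lead to (R4). There, $L+1$ red steps from $u$ still lead to $r$, and $r \ne v$. So the edge $u \to p$ is no longer balanced, and (R4) gives an improvement by Lemma~\ref{lem:raise}(1).
\end{proof}

\subsection{The algorithm and the proof of Theorem~\ref{th_flips}}
\label{sec:algorithm}

The algorithm maintains a coloring $\mathcal{A}$ of $G$ and a congruence $\theta$, which is initially the equality relation. All its decisions are made in $\mathcal{A}/\theta$, whose red mapping we denote by $f$. Each \emph{round} performs the first of the following actions that applies.
\begin{enumerate}
\item[(A1)] If $\lambda(f) \ge 1$, contract $(b,b^*)$, where $b$ is the root of the highest branch.
\item[(A2)] If $\nu(f) = 0$ and all vertices of $\mathcal{A}/\theta$ are bunches, output $\mathcal{A}$ and stop.
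\item[(A3)] Run the repair procedure. If it returns a pair, contract this pair.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th_flips}]
Every contracted pair is stable, by Lemma~\ref{lem:lead}, Theorem~\ref{thm:trahtman} and Proposition~\ref{prop:repair}. Hence $\theta$ is always a stable congruence, by Theorem~\ref{thm:ckk}(1) and (2). Each contraction reduces the number of classes, so there are at most $n-1$ contractions.

By Lemma~\ref{lem:quotient}, a contraction does not increase $\Psi$. A repair starts with $\lambda(f) = 0$, that is, with $\Psi(f) = \nu(f)$. By Proposition~\ref{prop:repair} and \eqref{eq:improve}, it ends in one of three ways.
\begin{itemize}
\item $\nu(f') < \nu(f)$. Then $\Psi(f') \le \Psi(f) - 1$.
\item $\lambda(f') \ge \max(1, \nu(f') - \nu(f))$. Then $\Psi(f') \le \Psi(f)$, and the next round is a contraction.
\item A pair is returned. Then $\Psi(f') \le \nu(f') = \Psi(f)$, and a contraction follows at once.
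\end{itemize}
The potential is a non-negative integer and is initially at most $n-1$. Hence at most $n-1$ repairs are of the first kind. Each remaining repair is followed by its own contraction, so there are at most $n-1$ of these as well. Altogether the algorithm makes at most $8(n-1)$ flips, and it stops.

When it stops, $\mathcal{A}/\theta$ is strongly connected and all letters act on it as the same permutation. It is therefore a single cycle, say of length $m$, and has rank $m$. By Theorem~\ref{thm:ckk}(3), $\mathcal{A}$ has rank $m$, so $m \ge d$. On the other hand, $G$ maps onto this cycle, so $m$ divides all cycle lengths of $G$. Hence $m = d$.
\end{proof}

\section{Near-Linear Time and Generalization to Arbitrary Digraphs}
\label{sec:time}

We work on a random access machine with words of $\mathcal{O}(\log(kn))$ bits. The input lists the heads of the $k$ edges leaving each vertex.

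\begin{theorem}\label{th_time}
Given a strongly connected digraph with $n$ vertices, constant out-degree $k$ and period $d$, a coloring of rank $d$ can be computed deterministically in time $\mathcal{O}(kn + n \log n)$ and space $\mathcal{O}(kn)$. In particular, an aperiodic digraph receives a synchronizing coloring within these bounds.
\end{theorem}

\subsection{Maintaining the red mapping}

\begin{lemma}[Dynamic mapping]\label{lem:dynamic}
A partial mapping $f$ on at most $n$ vertices can be maintained in space $\mathcal{O}(n)$ so that each of the following updates takes time $\mathcal{O}(\log n)$:
\begin{enumerate}
\item[(U1)] delete the edge leaving a vertex;
\item[(U2)] insert an edge at a vertex that has no outgoing edge;
\item[(U3)] fuse two distinct vertices without outgoing edges into one, which inherits the incoming edges of both.
\end{enumerate}
Whenever $f$ is total, each of the following can be found in time $\mathcal{O}(\log n)$:
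\begin{enumerate}
\item[(Q1)] the number $\nu(f)$;
\item[(Q2)] the maximal depth, and a vertex that attains it;
\item[(Q3)] for given $v$ and $0 \le j \le n$, the vertex $f^j(v)$ and the length of the cycle that $v$ reaches.
\end{enumerate}
\end{lemma}

\paragraph{Outline of the proof.} Setting aside one edge of every cycle turns $f$ into a forest, and each tree is stored as a word of matching brackets. An update cuts and concatenates a bounded number of such words. The depth of a vertex is its distance to the tree path closed by the edge that was set aside. The maximal depth is therefore a largest descent or ascent of the partial sums of the bracket word, and these can be maintained in a balanced tree. The details are in Appendix~\ref{app:dynamic}.

\medskip

The algorithm never needs the value of the lead, but only whether it is positive. If $\nu(f) = 0$, it is not. Otherwise, (Q2) gives a vertex $p$ of maximal depth $L$. Then (Q3) gives the root $b = f^{L-1}(p)$ of its branch and, by \eqref{eq:twin}, the twin $b^*$. Now replace the edge leaving $b$ by a loop, repeat (Q2), and restore the edge. The loop lowers all depths in the branch of $b$ by one and changes no other depth. So by Lemma~\ref{lem:lead}, $\lambda(f) \ge 1$ if and only if the second query returns less than $L$. The whole test takes time $\mathcal{O}(\log n)$.

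\subsection{Proof of Theorem~\ref{th_time}}

We implement the algorithm of Section~\ref{sec:algorithm}, starting with an arbitrary coloring. By Theorem~\ref{th_flips}, it has $\mathcal{O}(n)$ rounds and returns a coloring of rank $d$.

\paragraph{Classes and rows.} Every class of $\theta$ has a representative and a list of its vertices, and an array stores the representative $\rep(v)$ of every vertex $v$. When two classes are united, the larger one keeps its representative and the smaller one is relabelled. Each vertex is relabelled at most $\log_2 n$ times, so this costs $\mathcal{O}(n \log n)$ in total.

For every representative $x$ we store a \emph{row} $T_x$, where $T_x[c]$ is the edge of $G$ that leaves $x$ and currently has color $c$. Let $x \circ c$ be the representative of the head of this edge. It is found in constant time, and between contractions it gives the transitions of $\mathcal{A}/\theta$. The mapping $x \mapsto x \circ a$ is stored as in Lemma~\ref{lem:dynamic}; setting it up takes $n$ insertions.

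\paragraph{Flips.} To flip a class to a given class, we scan the row of its representative for a suitable color, exchange two entries, and apply (U1) and (U2). This takes time $\mathcal{O}(k + \log n)$. The colors at the other vertices of the class are not written down at this point.

\paragraph{Contractions.} Following \cite{hopcroft1971}, we put the pair into a queue and repeat the following step until the queue is empty. Remove a pair, and discard it if its vertices lie in the same class. Otherwise let $x$ and $y$ be the representatives of their classes, named so that $x$ will survive, and do the following:
\begin{itemize}
\item add the $k$ pairs $(x \circ c, y \circ c)$ to the queue;
\item append copies of the rows $T_x$ and $T_y$ to a log;
\item unite the two classes;
\item in the stored mapping, delete the edges leaving $x$ and $y$, fuse $y$ into $x$, and insert the edge from $x$ to $x \circ a$.
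\end{itemize}
Every union made here is forced in any congruence that contains $\theta$ and the initial pair. When the queue is empty, the successors of every absorbed representative are equivalent to those of the one that absorbed it. So the resulting partition is a congruence, and it is the required one. There are at most $n-1$ unions in the whole run. Apart from relabelling, each costs $\mathcal{O}(k + \log n)$, including the later removal of the pairs it adds to the queue.

\paragraph{Choices within a round.} The number $\nu$, the positivity of the lead, and the vertices $p$, $b$, $b^*$ are obtained in time $\mathcal{O}(\log n)$ as explained above. Testing whether a class is a bunch, and finding $v$ in (R3), take time $\mathcal{O}(k)$. To find $u$ in (R1), we store in advance one incoming edge for every vertex of $G$. Let $u$ be the class of the tail of the edge stored for the representative of $p$. Since $\theta$ is a congruence, $\mathcal{A}/\theta$ has an edge from $u$ to $p$.

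In (A2) and (R0) we need a class that is not a bunch, if there is one. We keep a single pointer into the list of vertices of $G$, and advance it past every vertex that is not a representative or represents a bunch. A vertex that has ceased to be a representative never becomes one again, and a bunch remains a bunch after flips and contractions. So the pointer never has to move back, and it reaches the end only when all classes are bunches. These searches cost $\mathcal{O}(kn)$ in total, plus $\mathcal{O}(k)$ per round.

\paragraph{Output.} Once $y$ has been absorbed by $x$, the two vertices lie in the same class and undergo the same flips. Hence, for every $c$, the two edges in position $c$ of the logged rows have equal colors from then on. At the end, the rows of the remaining representatives give the final colors of their edges. We then read the log backwards and copy the colors from the edges of $x$ to the corresponding edges of $y$. The edges of $x$ are already colored at that moment, because $x$ is either a final representative or was absorbed later than $y$. This takes time $\mathcal{O}(kn)$.

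All contributions add up to $\mathcal{O}(kn + n \log n)$. The rows, the queue and the log occupy space $\mathcal{O}(kn)$. \qed

\subsection{Arbitrary digraphs and prefix codes}

A \emph{sink component} of a digraph is a strongly connected component that no edge leaves.

\begin{corollary}\label{cor:general}
For any digraph with $n$ vertices and constant out-degree $k$, a coloring of the least possible rank can be computed in time $\mathcal{O}(kn + n \log n)$. In particular, within this time one can find a synchronizing coloring or report that none exists.
\end{corollary}

\begin{proof}
Find the sink components in time $\mathcal{O}(kn)$ \cite{tarjan1972}, color each of them by Theorem~\ref{th_time}, and color the other edges arbitrarily. The algorithm also yields the period of each sink component, as its final number of classes. Every coloring has rank at least the sum of these periods.

For our coloring, some word maps all vertices into the sink components, because the vertices can be moved there one at a time and never leave again. Following it by a word of least rank for each sink component in turn gives an image whose size is at most the sum of the periods.
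\end{proof}

A finite complete prefix code over $k$ letters is given by a rooted tree in which every internal node has $k$ children; the codewords label the paths from the root to the leaves. Its \emph{decoder} is the automaton on the internal nodes in which every edge to a leaf is redirected to the root. The code is \emph{self-synchronizing} if some word sends all states of the decoder to the root. Perrin and Sch\"utzenberger \cite{ps1992} proved that this can be achieved by permuting the labels of sibling edges, provided that the codeword lengths have greatest common divisor $1$.

\begin{corollary}\label{cor:codes}
Let a finite complete prefix code over $k$ letters be given by a tree with $n$ internal nodes, and let its codeword lengths have greatest common divisor $1$. A self-synchronizing code with the same unlabelled tree, and hence the same codeword lengths, can be computed in time $\mathcal{O}(kn + n \log n)$.
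\end{corollary}

\begin{proof}
The graph of the decoder is strongly connected. It is aperiodic, since every codeword gives a cycle of the same length through the root. Its colorings are exactly the relabellings of the tree, so Theorem~\ref{th_time} applies. A word that sends all states to one state can be continued to the root.
\end{proof}

\section{A Worked Example}
\label{sec:example}

Consider the automaton on the vertices $0, \dots, 5$ with letters $a$ and $c$ given in the first row of Table~\ref{tab:example}. Its graph is strongly connected and has the cycles $(0,1,2,3)$ and $(0,4,3)$, so it is aperiodic. The coloring is not synchronizing, because both letters commute with the fixed-point-free involution $(0\;2)(1\;3)(4\;5)$.

The red mapping has the two branches $\{4\}$ and $\{5\}$, so its lead is $0$ and a repair is started. Take $p = b = 4$. Then $r = 2$, $b^* = 1$ and $u = 0$, and the edge $0 \to 4$ is balanced. Vertex $1$ is a bunch and vertex $4$ is not, so (R2) undoes the first flip. The flip in (R3) attaches $4$ to the cyclic vertex $3$, and the procedure continues with (R4).

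\begin{table}[htbp]
\centering
\caption{A repair that uses all four flips. The columns $a$ and $c$ list the images of $0, \dots, 5$.}
\label{tab:example}
\begin{tabular}{lccccc}
\hline
step & $a$ & $c$ & $\nu$ & $\lambda$ & $\Psi$ \\ \hline
start & 1 2 3 0 2 0 & 4 2 5 0 3 1 & 2 & 0 & 2 \\
(R1) flip 0 to 4 & 4 2 3 0 2 0 & 1 2 5 0 3 1 & 2 & 0 & 2 \\
(R2) flip 0 to 1 & 1 2 3 0 2 0 & 4 2 5 0 3 1 & 2 & 0 & 2 \\
(R3) flip 4 to 3 & 1 2 3 0 3 0 & 4 2 5 0 2 1 & 2 & 0 & 2 \\
(R4) flip 0 to 4 & 4 2 3 0 3 0 & 1 2 5 0 2 1 & 3 & 1 & 2 \\
\hline
\end{tabular}
\end{table}

The last flip loses one cyclic vertex and gains one unit of lead, so the potential is unchanged. The highest branch is now $\{1,2\}$, with root $2$ and twin $4$. Contracting $(2,4)$ forces the pairs $(5,2)$, $(0,3)$, $(1,5)$ and $(4,0)$, which leaves a single class. The final coloring is indeed synchronizing: the word $aacaacaa$ sends every vertex to $3$.

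\section{Conclusion}

We have shown that a synchronizing coloring, and more generally a coloring of least rank, can be found in time $\mathcal{O}(kn + n \log n)$. The improvement over the quadratic bound comes from treating the margin of the highest branch as a quantity. Cyclic vertices that are lost in a flip reappear as lead, and lead that is used up in a contraction is repaid in cyclic vertices.

Some questions are left open. For fixed $k$ our bound exceeds the size of the input by a factor $\log n$, which comes from Lemma~\ref{lem:dynamic} and from the relabelling of classes, and we do not know whether it can be removed. The algorithm finds a coloring but not a synchronizing word, and it gives no subquadratic test for a coloring supplied from outside \cite{szykula2026}. Finally, Gusev and Szyku{\l}a \cite{gusev2015} conjectured that a large fraction of all colorings of a strongly connected aperiodic digraph are synchronizing. It would be interesting to know whether the flips of Section~\ref{sec:lead} can be used to count such colorings.

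\appendix

\section{Proof of Lemma~\ref{lem:dynamic}}
\label{app:dynamic}

\paragraph{Step 1: the representation.} Each component of a partial mapping is either a tree directed towards a vertex without an outgoing edge, or contains exactly one cycle. In the second case we \emph{set aside} one edge $\rho \to \rho'$ of the cycle and store it with $\rho$. What remains is a tree with root $\rho$, and the cycle consists of the tree path from $\rho'$ to $\rho$.

The \emph{tour} of a vertex $v$ is the word that consists of an opening bracket marked $v$, the tours of the children of $v$ in any order, and a closing bracket marked $v$. A tree is represented by the tour of its root, and each vertex has pointers to its two brackets.

Every tour of a root is stored in the leaves of a $2$--$3$ tree with parent pointers. Such trees can be split and concatenated in time $\mathcal{O}(\log n)$ \cite{ahu1974}. These operations change $\mathcal{O}(\log n)$ nodes, so within the same bound we can maintain at every node any fixed number of values that are computable in constant time from the values at its children. One such value is the number of leaves below the node. It allows us to pass between a bracket and its position in time $\mathcal{O}(\log n)$. The root of the tree containing $v$ is read off the first bracket of its word.

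\paragraph{Step 2: the updates.} To \emph{link} a root $x$ to a vertex $y$ of another tree, we insert the tour of $x$ directly after the opening bracket of $y$. To \emph{cut} a non-root $x$, we remove its tour from the word that contains it. Both operations take a bounded number of splits and concatenations.

For (U1) at $x$: if $x$ is a root, we discard the edge that was set aside. Otherwise we cut $x$. If the component had an edge $\rho \to \rho'$ set aside and $\rho'$ now lies in the tree of $x$, then the cycle has been broken. In that case we make this edge an ordinary one by linking $\rho$ to $\rho'$.

For (U2), with new edge $x \to y$: the vertex $x$ is a root. If $y$ lies in the same tree, we set the new edge aside. Otherwise we link $x$ to $y$.

For (U3): both vertices $x$ and $y$ are roots of components without a cycle, so no edge that is set aside enters either of them. We delete the two brackets of $y$ and insert the rest of its tour after the opening bracket of $x$.

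\paragraph{Step 3: depths from partial sums.} For a bracket word $w$, let $h_i$ be the number of opening brackets minus the number of closing brackets among its first $i$ symbols, $0 \le i \le |w|$. At every node of the $2$--$3$ trees we store, for the word below it,
\begin{gather*}
S := h_{|w|}, \qquad m^- := \min_i h_i, \qquad m^+ := \max_i h_i, \\
D := \max_{i \le t}\, (h_i - h_t), \qquad U := \max_{t \le i}\, (h_i - h_t),
\end{gather*}
together with an index $i$ that attains each of $m^+$, $D$ and $U$. For a concatenation $w_1 w_2$ we have
\begin{align*}
S &= S_1 + S_2, \qquad m^- = \min(m^-_1,\ S_1 + m^-_2), \qquad m^+ = \max(m^+_1,\ S_1 + m^+_2), \\
D &= \max(D_1,\ D_2,\ m^+_1 - S_1 - m^-_2), \qquad U = \max(U_1,\ U_2,\ S_1 + m^+_2 - m^-_1).
\end{align*}
So all these values and indices can be maintained as in Step~1.

Now let $w$ represent a component with the edge $\rho \to \rho'$ set aside, and let $e$ be the position of the opening bracket of $\rho'$. For $1 \le i < |w|$, let $x_i$ be the innermost vertex that is open after $i$ symbols. The sequence $(x_i)$ is the depth-first walk around the tree, and $x_i$ is at distance $h_i - 1$ from $\rho$. In particular, the cycle has length $h_e$.

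Between the positions $i$ and $e$, the walk visits the lowest common ancestor of $x_i$ and $\rho'$ and does not leave its subtree. This ancestor is the first cyclic vertex on the orbit of $x_i$. Hence
\[
\dep(x_i) = h_i - \min\{ h_t : t \text{ lies between $i$ and $e$, inclusive} \}.
\]
The maximal depth in the component is therefore the larger of two stored values: $D$ for the first $e$ symbols of $w$, and $U$ for the remaining symbols. The end positions $0$ and $|w|$ have $h_i = 0$ and do not affect these maxima. Both values are obtained by splitting $w$ at $e$ and concatenating it again.

If the maximal depth is positive, the position $i$ that attains it carries an opening bracket, since otherwise $i-1$ would give a larger value. This bracket names a deepest vertex. If the maximal depth is $0$, we take $\rho$.

\paragraph{Step 4: the queries.} We keep the components that contain a cycle in a balanced search tree ordered by maximal depth, and we maintain the sum of their cycle lengths and the total number of vertices. An update affects a bounded number of components, whose data are recomputed by Step~3 in time $\mathcal{O}(\log n)$. This answers (Q1) and (Q2).

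For (Q3) we use ancestor queries. The ancestor of $v$ at distance $t$ from the root is named by the bracket in position $i+1$, where $i$ is the last position before the opening bracket of $v$ with $h_i \le t$. To find $i$, we split the word at that bracket and descend in the left part, guided by the values $S$ and $m^-$. This takes time $\mathcal{O}(\log n)$.

The value $S$ of the left part also gives the distance $\delta$ from $v$ to $\rho$. If $j \le \delta$, then $f^j(v)$ is the ancestor $j$ levels above $v$. Otherwise it is the ancestor $(j - \delta - 1) \bmod h_e$ levels above $\rho'$. The length of the cycle is $h_e$. The structure has $\mathcal{O}(n)$ nodes, which completes the proof. \qed

\end{document}
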